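\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Orb}{\mathcal{O}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{\bf Orbital stability of Dirac solitons \\ by completing a square}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Pelinovsky and Shimabukuro that solitons of the
massive Thirring model are non-degenerate constrained minimizers of a higher conserved quantity
and are orbitally stable in $H^1$. When the accumulated charge is used as the independent variable,
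this quantity becomes a quadratic functional with constant coefficients.
The proof covers every frequency in the spectral gap, as those authors conjectured, and shows that the
minimum is global. It also bounds the $H^1$ norm of every solution with charge below $2\pi$.
\end{abstract}

\section{Introduction}

The Hamiltonian of a nonlinear Dirac equation has infinitely many positive and infinitely many
negative directions at a solitary wave, so the usual energy method for orbital stability \cite{GSS}
does not apply to it. An integrable equation has other conserved quantities which may take the place
of the Hamiltonian. This is the case for the massive Thirring model (MTM) \cite{Thirring,KN,KM},
\begin{equation}
\label{MTM}
\left\{ \begin{array}{l}
i (u_t + u_x) + v = 2 |v|^2 u, \\
i (v_t - v_x) + u = 2 |u|^2 v,
\end{array} \right.
\end{equation}
for the unknown $\psi = (u,v) : \R \times \R \to \C^2$. Its Cauchy problem is globally well posed
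in $H^s(\R)$ for $s > \frac12$ \cite{ST} and in $L^2(\R)$ \cite{Candy}. We need only the classical
local theory in $H^1 = H^1(\R,\C^2)$.

For each $\omega \in (-1,1)$, system (\ref{MTM}) has the soliton $e^{i\omega t} \Phi_{\omega}(x)$, where
$\Phi_{\omega} = (U_{\omega},\bar{U}_{\omega})$ and
\begin{equation}
\label{soliton}
U_{\omega}(x) = \frac{\kappa}{\sqrt{1+\omega} \cosh(\kappa x) + i \sqrt{1-\omega} \sinh(\kappa x)},
\qquad \kappa = \sqrt{1-\omega^2}.
\end{equation}
We write $\Orb_{\omega} = \{ e^{i\alpha} \Phi_{\omega}(\cdot + x_0) : \alpha, x_0 \in \R \}$ for its orbit
and $\dist$ for the distance in $H^1$.

Set $\rho = |u|^2 + |v|^2$, $j_u = \im(\bar{u} u_x)$, and $j_v = \im(\bar{v} v_x)$. The flow conserves the
charge and the momentum,
\begin{equation}
\label{QP}
Q = \int_{\R} \rho \, dx, \qquad P = \int_{\R} (j_u + j_v) \, dx,
\end{equation}
and also the higher-order quantity
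\begin{equation}
\label{R}
\begin{split}
R = \int_{\R} \Big[ & |u_x|^2 + |v_x|^2 + (|u|^2 + 2|v|^2) j_u - (2|u|^2 + |v|^2) j_v \\
& - 2 \rho \re(u \bar{v}) + 2 \rho |u|^2 |v|^2 \Big] dx.
\end{split}
\end{equation}
All three are continuous polynomials on $H^1$, viewed as a real Hilbert space.

Pelinovsky and Shimabukuro \cite{PS} extracted $R$ from the Lax pair. They proved that for $|\omega|$
less than an unspecified $\omega_0 \in (0,1]$, the soliton is a local non-degenerate minimizer of $R$ at fixed
$Q$ and $P$, and hence is orbitally stable in $H^1$. They conjectured that one can take $\omega_0 = 1$.
Our purpose is to give a short proof of their theorem, and the proof yields the following stronger form of it.

\begin{theorem}
\label{theorem-main}
For every $\omega \in (-1,1)$ there are positive constants $c$, $C$, $\varepsilon$ with the following properties.
\begin{itemize}
\item[{\rm (i)}] The soliton is a global constrained minimizer: if $\psi \in H^1$, $Q(\psi) = Q(\Phi_{\omega})$, and
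$P(\psi) = P(\Phi_{\omega})$, then
$$
R(\psi) - R(\Phi_{\omega}) \geq c \, \dist(\psi,\Orb_{\omega})^2.
$$
\item[{\rm (ii)}] The minimizer is non-degenerate: $\Phi_{\omega}$ is a critical point of
$\Lambda_{\omega} = R + (1-\omega^2) Q$, and $\Lambda_{\omega}''(\Phi_{\omega})(h,h) \geq c \| h \|_{H^1}^2$
for all $h = (h_1,h_2) \in H^1$ such that
\begin{equation}
\label{constraints}
\int_{\R} (\bar{U}_{\omega} h_1 + U_{\omega} h_2) \, dx = \int_{\R} (\bar{U}_{\omega}' h_1 + U_{\omega}' h_2) \, dx = 0.
\end{equation}
\item[{\rm (iii)}] The soliton is orbitally stable: if $\dist(\psi_0,\Orb_{\omega}) < \varepsilon$, then the solution of
(\ref{MTM}) with initial value $\psi_0$ is global and
$$
\sup_{t \in \R} \dist(\psi(t),\Orb_{\omega}) \leq C \dist(\psi_0,\Orb_{\omega}).
$$
\end{itemize}
\end{theorem}

The proof rests on one identity. Introduce a new independent variable by $ds = \rho \, dx$, and take
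$u \bar{v}$, $\frac12(|u|^2 - |v|^2)$, and $(j_u + j_v)/\rho$ as the unknowns. Then $Q$ is the length of the
$s$-interval, $P$ is linear, and $R$ is \emph{quadratic with constant coefficients} (Lemma \ref{lemma-identity}).
By the inequalities of Poincar\'e and Wirtinger, the quadratic part is positive definite on $\{P = 0\}$
when $Q < 2\pi$, and $(0,2\pi)$ is exactly the range of the soliton charges. Completing the square
produces the soliton. To return to the variable $x$, we use Hardy's inequality and integrate scalar
linear equations of first order.

The only earlier proof known to us is the original one. There, the $4 \times 4$ Hessian of $\Lambda_{\omega}$ is
split into two blocks. The eigenvalues of one block are counted by a chain of Sturm comparisons, and those of the other by
perturbation from $\omega = 0$, which is the source of the restriction $|\omega| < \omega_0$. An index formula then accounts for the
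constraints, and an abstract theorem gives stability. None of these steps is needed here, and no result of \cite{PS} is
assumed. In particular, we check the conservation of $R$ by hand.

Other stability results for the MTM use the Lax pair directly. Contreras, Pelinovsky, and Shimabukuro
\cite{CPS} proved orbital stability of all these solitons in $L^2$ by a B\"acklund transformation, and He, Liu, and Qu \cite{HLQ}
studied soliton resolution by inverse scattering. These arguments are not variational.

Our change of variables has a close precedent in the work of Benguria and Loss \cite{BL} on Lieb--Thirring inequalities.
For one or two real functions, they took the accumulated mass as the independent variable and quadratic expressions
as the unknowns, which makes $\int |\psi_x|^2 dx$ and $\int |\psi|^6 dx$ quadratic at the same time; see \cite{RS} for a recent
development. For two complex functions, the corresponding expressions are the classical Stokes parameters, that is, the
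Hopf map, which is also combined with a change of the independent variable in the regularization of the Kepler problem \cite{KS}.
What we add is the observation that this substitution makes the whole of $R$ quadratic, and the stability estimate that follows from it.

Along the way we bound the $H^1$ norm, uniformly in time, for all solutions with $Q < 2\pi$. Such a bound was obtained in
\cite{PS} for sufficiently small $Q$. The momentum plays a part here similar to the one it plays in Wu's theorem on the derivative
nonlinear Schr\"odinger equation \cite{Wu}. Our argument does not reach $Q \geq 2\pi$, and in particular it does not cover the
algebraic soliton \cite{HHP} which arises as $\omega \to -1$.

Section 2 contains the change of variables and the global bound. Section 3 estimates the distance to the soliton orbit
and completes the proof of Theorem \ref{theorem-main}. The conservation laws are verified in Appendix A,
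and the textbook facts that we use are stated in Appendix B.

\section{Global $H^1$ bound on solutions with charge below $2\pi$}

On the open set $\{ 0 < Q < 2\pi \} \subset H^1$, consider the smooth functional
\begin{equation}
\label{F}
F := R + \frac{Q - \sin Q}{2} + \frac{4 \pi P^2}{2\pi - Q}.
\end{equation}
It is conserved by Appendix A, and it will be the Lyapunov functional for all the solitons at once.
We first show that it controls the $H^1$ norm.

\begin{theorem}
\label{theorem-bound}
If $\psi \in H^1$ and $0 < Q < 2\pi$, then $F \geq 0$ and
\begin{equation}
\label{bound}
\| \psi_x \|_{L^2}^2 \leq 8 Q + \frac{64 \pi}{2\pi - Q} \, F.
\end{equation}
Consequently, every $H^1$ solution of (\ref{MTM}) with $Q < 2\pi$ is global and bounded in $H^1$.
\end{theorem}

Call $\psi \in H^1$ \emph{admissible} if it is smooth and $\rho > 0$ everywhere. Admissible functions are dense in $H^1$.
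Indeed, for $\psi \in C_c^{\infty}(\R,\C^2)$ the curve $x \mapsto \psi(x) \cosh x$ has measure zero in $\C^2$, so there are
arbitrarily small $\xi \in \C^2$ for which $\psi - \xi / \cosh x$ has no zeros. After multiplication by constants tending to one,
the approximations of a given $\psi \neq 0$ have the same charge as $\psi$. It is therefore enough to prove our inequalities
for admissible functions.

For an admissible $\psi$, put
\begin{equation}
\label{theta}
\gamma := \frac{Q}{2}, \qquad I := (-\gamma,\gamma), \qquad \theta(x) := -\gamma + \int_{-\infty}^x \rho \, dx'.
\end{equation}
Then $s = \theta(x)$ is a diffeomorphism of $\R$ onto $I$ with $ds = \rho \, dx$, and we use it to identify functions on $\R$
with functions on $I$. A dot denotes $\partial_s = \rho^{-1} \partial_x$. The norm of $L^2(I,ds)$ is written $\| \cdot \|_I$,
while $L^2$ and $H^1$ refer to the variable $x$. The new unknowns are
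$$
z := u \bar{v}, \qquad n := \frac{|u|^2 - |v|^2}{2}, \qquad k := \frac{j_u + j_v}{\rho},
$$
and we abbreviate $\eta := \dot{n} + i k$.

\begin{lemma}
\label{lemma-identity}
For admissible $\psi$, we have $z, n \in H^1_0(I)$, $k \in L^2(I)$, $P = \int_I k \, ds$, and
\begin{equation}
\label{R-quadratic}
R = \int_I \left[ |\dot{z}|^2 + 3 \im(\bar{z} \dot{z}) + 2 |z|^2 - 2 \re z \right] ds
+ \int_I \left[ \dot{n}^2 + k^2 + 2 n k \right] ds.
\end{equation}
\end{lemma}

\begin{proof}
The definitions give
\begin{equation}
\label{linear}
\rho \dot{z} = \bar{v} u_x + u \bar{v}_x, \qquad \rho \eta = \bar{u} u_x - v \bar{v}_x.
\end{equation}
When we add the squared moduli, the cross terms cancel, and
\begin{equation}
\label{kinetic}
|u_x|^2 + |v_x|^2 = \rho \left( |\dot{z}|^2 + \dot{n}^2 + k^2 \right).
\end{equation}
Hence $\dot{z}, \dot{n}, k \in L^2(I)$. The functions $z$ and $n$ vanish at $s = \pm\gamma$ because $\psi$ vanishes at infinity.
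Next, $\im(\bar{z} z_x) = |v|^2 j_u - |u|^2 j_v$, so that
$$
(|u|^2 + 2|v|^2) j_u - (2|u|^2 + |v|^2) j_v = 3 \im(\bar{z} z_x) + 2 n (j_u + j_v)
= \rho \left( 3 \im(\bar{z} \dot{z}) + 2 n k \right).
$$
The last two terms in (\ref{R}) are $\rho \, (2|z|^2 - 2 \re z)$. It remains to substitute $\rho \, dx = ds$.
\end{proof}

Suppose from now on that $Q < 2\pi$, and set
\begin{equation}
\label{z-star}
\omega := \cos \gamma, \qquad
z_*(s) := (\cos s - \omega) e^{-is} = \tfrac12 - \omega e^{-is} + \tfrac12 e^{-2is}, \qquad w := z - z_*.
\end{equation}
Both $z_*$ and $w$ belong to $H^1_0(I)$.

\begin{lemma}
\label{lemma-square}
For admissible $\psi$ with $Q < 2\pi$,
\begin{equation}
\label{delta}
\delta^2 := \| \dot{w} \|_I^2 + \| \eta \|_I^2 \leq \frac{32 \pi}{2\pi - Q} \, F.
\end{equation}
Moreover, $F = 0$ if $w = n = k = 0$.
\end{lemma}

\begin{proof}
The quadratic part of the first integral in (\ref{R-quadratic}) is
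$$
B(z) := \left\| \dot{z} + \tfrac{3i}{2} z \right\|_I^2 - \tfrac14 \| z \|_I^2,
$$
the form of the operator $L = -\partial_s^2 - 3i \partial_s + 2$ on $H^1_0(I)$.
Since $L e^{-i \ell s} = (\ell-1)(\ell-2) e^{-i \ell s}$, we have $L z_* = 1$. The first integral therefore equals
$B(w) - B(z_*)$, where $B(z_*) = \int_I z_* \, ds = \frac12 (Q - \sin Q)$. With $\mu := \gamma/\pi < 1$, we obtain
\begin{equation}
\label{F-square}
F = B(w) + \| \eta \|_I^2 + 2 \int_I n k \, ds + \frac{2 P^2}{1-\mu},
\end{equation}
which implies the last assertion.

Let $f = e^{3is/2} w$. Poincar\'e's inequality (Theorem A in Appendix B) reads $\| f \|_I \leq 2 \mu \| \dot{f} \|_I$.
It gives $\| \dot{w} \|_I \leq \| \dot{f} \|_I + \frac32 \| f \|_I \leq 4 \| \dot{f} \|_I$ and
$$
B(w) = \| \dot{f} \|_I^2 - \tfrac14 \| f \|_I^2 \geq (1-\mu^2) \| \dot{f} \|_I^2 \geq \frac{1-\mu}{16} \| \dot{w} \|_I^2.
$$
Let $n_0$ be the mean of $n$ over $I$. By Wirtinger's inequality, $\| n - n_0 \|_I \leq \mu \| \dot{n} \|_I$, and by Poincar\'e's,
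$|n_0| \leq (2\gamma)^{-1/2} \| n \|_I \leq \| \dot{n} \|_I$. Since $\int_I k \, ds = P$,
$$
2 \left| \int_I n k \, ds \right| \leq 2 \mu \| \dot{n} \|_I \| k \|_I + 2 |P| \| \dot{n} \|_I
\leq \mu \| \eta \|_I^2 + \frac{1-\mu}{2} \| \eta \|_I^2 + \frac{2 P^2}{1-\mu}.
$$
Inserting the two estimates into (\ref{F-square}) yields $F \geq \frac{1-\mu}{16} \delta^2$, which is (\ref{delta}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem-bound}]
For admissible $\psi$, identity (\ref{kinetic}) and the bound $|\dot{z}_*| \leq 2$ give
$\| \psi_x \|_{L^2}^2 = \| \dot{z}_* + \dot{w} \|_I^2 + \| \eta \|_I^2 \leq 8 Q + 2 \delta^2$.
Lemma \ref{lemma-square} and density yield $F \geq 0$ and (\ref{bound}). Since $Q$ and $F$ are conserved,
the solution is bounded in $H^1$, and it is global by Theorem B in Appendix B.
\end{proof}

\section{$H^1$ orbital stability of all solitons in the gap}

Lemma \ref{lemma-square} says that $F$ controls the distance from $(z,n,k)$ to $(z_*,0,0)$. The next theorem expresses
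this in the original variables.

\begin{theorem}
\label{theorem-distance}
For every compact set $K \subset (0,\pi)$ there is a constant $C_K$ such that
\begin{equation}
\label{distance}
\dist(\psi,\Orb_{\cos\gamma})^2 \leq C_K F(\psi)
\end{equation}
for all $\gamma \in K$ and all $\psi \in H^1$ with $Q(\psi) = 2\gamma$.
\end{theorem}

We begin by checking that $(z_*,0,0)$ is the soliton. With $\omega = \cos\gamma$ and $U = U_{\omega}$, define
$$
m(s) := \cos s - \omega, \quad g(s) := i (\omega - e^{-is}), \quad
\Theta(x) := 2 \arctan \left( \tan \frac{\gamma}{2} \, \tanh (\kappa x) \right).
$$
Then $z_* = m e^{-is}$ and $\dot{z}_* = g e^{-is}$. The function $\Theta$ is odd and increases from $-\gamma$ to $\gamma$.

\begin{proposition}
\label{proposition-soliton}
We have
\begin{equation}
\label{soliton-ODE}
\Theta' = 2 |U|^2 = 2 m(\Theta), \qquad U' = g(\Theta) U.
\end{equation}
Furthermore, $Q(\Phi_{\omega}) = 2\gamma$ and $P(\Phi_{\omega}) = F(\Phi_{\omega}) = 0$.
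\end{proposition}

\begin{proof}
The denominator $D$ in (\ref{soliton}) has argument $\Theta/2$ and satisfies
$$
|D|^2 = \omega + \cosh(2\kappa x), \qquad \re (D^2) = 1 + \omega \cosh(2 \kappa x), \qquad \im(\bar{D} D') = \kappa^2.
$$
Hence $\Theta'/2$ and $\cos\Theta - \omega$ are both equal to $\kappa^2/|D|^2 = |U|^2$. It follows that
$U^2 = m(\Theta) e^{-i\Theta} = z_*(\Theta)$, and logarithmic differentiation gives
$U'/U = -\sin\Theta - i m(\Theta) = g(\Theta)$. Thus $\Phi_{\omega}$ has $Q = 2\gamma$, $\theta = \Theta$, $z = z_*$,
and $n = k = 0$, and Lemma \ref{lemma-square} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem-distance}]
The symbol $\lesssim$ denotes an inequality with a constant that depends only on $K$. We may assume that $\psi$ is
admissible and, after a translation, that $\theta(0) = 0$. By Lemma \ref{lemma-square}, it suffices to prove
$\dist(\psi,\Orb_{\omega}) \lesssim \delta$. Since $\re g(s) = -\sin s$ and $|U(x)|$ is comparable to $e^{-\kappa |x|}$,
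\begin{equation}
\label{kernel}
\exp \left( - \int_y^x \sin \Theta \, dx' \right) = \left| \frac{U(x)}{U(y)} \right| \lesssim e^{-\kappa |x-y|}
\quad \mbox{for $y$ between $0$ and $x$.}
\end{equation}

\emph{Step 1: the density and the relative phase.} Let $q := v - e^{i\theta} u$ and $E := (|w|^2 + n^2)^{1/2}$.
From $|z|^2 + n^2 = \rho^2/4$ and $|q|^2 = \rho - 2 \re(e^{i\theta} z)$ we find, with $m = m(\theta) > 0$,
\begin{equation}
\label{E}
E^2 = \left( \frac{\rho}{2} - m \right)^2 + m |q|^2.
\end{equation}
Because $|q|^2 \leq 2\rho$, this implies
\begin{equation}
\label{q}
m^2 |q|^2 \leq \left( \frac{\rho}{2} + m \right)^2 |q|^2
= \left( \frac{\rho}{2} - m \right)^2 |q|^2 + 2 \rho m |q|^2 \leq 2 \rho E^2.
\end{equation}
The functions $w$ and $n$ lie in $H^1_0(I)$, so $\sup E \lesssim \delta$ by the Cauchy--Schwarz inequality. Also
$m(s) = 2 \sin\frac{\gamma+s}{2} \sin\frac{\gamma-s}{2} \gtrsim \gamma - |s|$, so $\| E/m \|_I \lesssim \delta$ by Hardy's inequality.
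Now (\ref{E}), (\ref{q}), and $\rho \, dx = ds$ give
\begin{equation}
\label{step-1}
\| \rho - 2 m(\theta) \|_{L^{\infty}} + |q(0)| + \| q \|_{L^2} \lesssim \delta.
\end{equation}

\emph{Step 2: the charge variable.} Subtracting $\Theta' = 2 m(\Theta)$ from $\theta' = \rho$, we obtain
$$
(\theta - \Theta)' + V (\theta - \Theta) = \rho - 2 m(\theta), \qquad
V := 2 \int_0^1 \sin \big( (1-\tau) \Theta + \tau \theta \big) \, d\tau.
$$
For $x \geq 0$, both $\theta$ and $\Theta$ lie in $[0,\pi]$, where the sine is concave and nonnegative. Hence $V \geq \sin\Theta$ there.
We integrate from $x = 0$, where $\theta = \Theta = 0$, and use (\ref{kernel}) and (\ref{step-1}):
$$
|\theta(x) - \Theta(x)| \lesssim \delta \int_0^x e^{-\kappa(x-y)} dy \lesssim \delta, \qquad x \geq 0.
$$
The same argument applies to $-\theta(-x)$, so
\begin{equation}
\label{step-2}
\| \theta - \Theta \|_{L^{\infty}} \lesssim \delta.
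\end{equation}

\emph{Step 3: the components.} Solving (\ref{linear}) for the derivatives gives $u_x = v \dot{z} + u \eta$ and
$\bar{v}_x = \bar{u} \dot{z} - \bar{v} \eta$. We insert $\dot{z} = \dot{w} + g(\theta) e^{-i\theta}$ and the definition of $q$:
\begin{align*}
u_x - g(\Theta) u & = v \dot{w} + u \eta + g(\theta) e^{-i\theta} q + \big( g(\theta) - g(\Theta) \big) u, \\
\bar{v}_x - g(\Theta) \bar{v} & = \bar{u} \dot{w} - \bar{v} \eta - g(\theta) \bar{q} + \big( g(\theta) - g(\Theta) \big) \bar{v}.
\end{align*}
Each term on the right has $L^2$ norm $\lesssim \delta$. For the first two terms in each line this follows from
$|u|^2, |v|^2 \leq \rho$ and $\rho \, dx = ds$, for the third from (\ref{step-1}), and for the fourth from (\ref{step-2}).

By (\ref{soliton-ODE}), any solution of $\phi_x - g(\Theta) \phi = f$ satisfies
$$
\phi(x) - \frac{\phi(0)}{U(0)} U(x) = \int_0^x \frac{U(x)}{U(y)} f(y) \, dy.
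$$
The integral has $L^2$ norm $\lesssim \| f \|_{L^2}$ by (\ref{kernel}) and Young's convolution inequality. It solves the same
equation as $\phi$, so its $H^1$ norm is also $\lesssim \| f \|_{L^2}$. Apply this to $\phi = u$ and $\phi = \bar{v}$.
Since $U(0) = \sqrt{1-\omega}$ is real and $|v(0) - u(0)| = |q(0)| \lesssim \delta$, we get
$$
\| \psi - \lambda \Phi_{\omega} \|_{H^1} \lesssim \delta, \qquad \lambda := \frac{u(0)}{U(0)}.
$$
Finally, $\psi$ and $\Phi_{\omega}$ have the same $L^2$ norm, so $\big| |\lambda| - 1 \big| \lesssim \delta$. Writing
$\lambda = |\lambda| e^{i\alpha}$, we conclude that $\| \psi - e^{i\alpha} \Phi_{\omega} \|_{H^1} \lesssim \delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem-main}]
Fix $\omega = \cos\gamma$ with $\gamma \in (0,\pi)$, a compact neighbourhood $K \subset (0,\pi)$ of $\gamma$, and write $\Phi = \Phi_{\omega}$.
Since $F \geq 0$ and $F(\Phi) = 0$, we have $F'(\Phi) = 0$.

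(i) Under the two constraints, $R(\psi) - R(\Phi) = F(\psi)$, and (\ref{distance}) is the claim.

(ii) The difference $F - \Lambda_{\omega}$ is a smooth function of $(Q,P)$. Its gradient vanishes at $(2\gamma,0)$, because
$\frac12 (1 - \cos 2\gamma) = 1 - \omega^2$. Hence $\Lambda_{\omega}'(\Phi) = 0$. If $h$ satisfies (\ref{constraints}), then
$Q'(\Phi) h = P'(\Phi) h = 0$, and therefore $\Lambda_{\omega}''(\Phi)(h,h) = F''(\Phi)(h,h)$.

For small $\tau > 0$, multiply $\Phi + \tau h$ by a factor $1 + O(\tau^2)$ to obtain a function $\psi_{\tau}$ of charge $2\gamma$.
Then $F(\psi_{\tau}) = \frac12 \tau^2 F''(\Phi)(h,h) + o(\tau^2)$. By (\ref{distance}), there is
$\Phi^{\tau} = e^{i\alpha_{\tau}} \Phi(\cdot + x_{\tau})$, with $|\alpha_{\tau}| \leq \pi$, such that
\begin{equation}
\label{curve}
\| \psi_{\tau} - \Phi^{\tau} \|_{H^1}^2 \leq \tfrac12 C_K \tau^2 F''(\Phi)(h,h) + o(\tau^2).
\end{equation}
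In particular, $\Phi^{\tau}(0) = \Phi(0) + O(\tau)$. The ratio of the second component of $\Phi^{\tau}(0)$ to the first is
$e^{i\Theta(x_{\tau})}$, so $x_{\tau} = O(\tau)$, and then $\alpha_{\tau} = O(\tau)$. Thus
$$
\psi_{\tau} - \Phi^{\tau} = \tau h - i \alpha_{\tau} \Phi - x_{\tau} \Phi' + O(\tau^2) \quad \mbox{in } H^1.
$$
Let $\Pi$ be the $L^2$-orthogonal projection onto the complex subspace defined by (\ref{constraints}). It is bounded on $H^1$,
fixes $h$, and annihilates $i\Phi$ and $\Phi'$. Hence $\Pi (\psi_{\tau} - \Phi^{\tau}) = \tau h + O(\tau^2)$, and letting
$\tau \to 0$ in (\ref{curve}) gives $\| h \|_{H^1}^2 \leq \frac12 C_K \| \Pi \|_{H^1 \to H^1}^2 F''(\Phi)(h,h)$.

(iii) By gauge and translation invariance, it suffices to bound $\dist(\psi(t),\Orb_{\omega})$ by a multiple of
$r := \| \psi_0 - \Phi \|_{H^1}$ when $r$ is small. In that case $Q(\psi_0)/2 \in K$, and the solution is global by
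Theorem \ref{theorem-bound}. Moreover, $\tilde{\omega} := \cos(Q(\psi_0)/2) = \omega + O(r)$, and $F(\psi_0) = O(r^2)$ because
$F$ and $F'$ vanish at $\Phi$. The map $\omega \mapsto \Phi_{\omega} \in H^1$ is $C^1$ by (\ref{soliton}).
Since $Q$ and $F$ are conserved, (\ref{distance}) yields
$$
\dist(\psi(t),\Orb_{\omega}) \leq \big( C_K F(\psi_0) \big)^{1/2} + \| \Phi_{\tilde{\omega}} - \Phi_{\omega} \|_{H^1} = O(r),
$$
uniformly in $t \in \R$.
\end{proof}

\begin{remark}
Part (ii) is the strict convexity statement of \cite{PS}, with the same constraints and with $\omega_0 = 1$.
That paper also conjectures the exact number of eigenvalues below the continuous spectrum for one block of the Hessian.
We neither use nor prove that count.
\end{remark}

\appendix
\section{Conserved quantities by direct computation}

The balance law for $R$ was found in \cite{PS} with computer algebra. Here is a derivation by hand.
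By Theorem B and the continuity of $Q$, $P$, $R$ on $H^1$, we may assume that the initial value lies in $H^2$.
Put $\partial_{\pm} = \partial_t \pm \partial_x$ and
$$
a = |u|^2, \quad b = |v|^2, \quad J = j_u + j_v, \quad \sigma = \re(u \bar{v}_x - \bar{v} u_x).
$$
As before, $z = u\bar{v}$ and $2n = a - b$, and we write $2z = X + iY$ with $X$, $Y$ real. System (\ref{MTM}) reads
$\partial_+ u = i v - 2 i b u$, $\partial_- v = i u - 2 i a v$. These equations and their $x$-derivatives give
\begin{align*}
\partial_+ a & = Y, & \partial_- b & = -Y, \\
\partial_+ j_u & = \sigma - 2 a b_x, & \partial_- j_v & = -\sigma - 2 b a_x, \\
\partial_+ |u_x|^2 & = -2 \im(\bar{u}_x v_x) - 4 b_x j_u, & \partial_- |v_x|^2 & = 2 \im(\bar{u}_x v_x) - 4 a_x j_v,
\end{align*}
as well as $X_t = 2 \sigma - 4 n Y$. The right-hand sides in the first row add up to zero, and those in the second to $-2(ab)_x$.
Hence $Q$ and $P$ are conserved.

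The first row also gives $\partial_+ (a + 2b) = 4 b_x - Y$, $\partial_- (2a + b) = Y - 4 a_x$, and $\rho_t = -2 n_x$.
With $W := 2a(a+2b) b_x - 2b(2a+b) a_x$, the product rule yields
\begin{align*}
\partial_+ \left[ |u_x|^2 + (a+2b) j_u \right] + \partial_- \left[ |v_x|^2 - (2a+b) j_v \right] & = 3 \rho \sigma - Y J - W, \\
\partial_t (2 a b \rho) & = W - 4 \rho n Y, \\
\partial_t (-\rho X) & = 2 X n_x - 2 \rho \sigma + 4 \rho n Y.
\end{align*}
The sum of the left-hand sides integrates to $dR/dt$. The sum of the right-hand sides is $\rho\sigma - YJ + 2 X n_x$.
Now take the real part of the algebraic identity
$$
\rho \, (u \bar{v}_x - \bar{v} u_x) = 2 n z_x - 2 z (\bar{u} u_x - v \bar{v}_x),
$$
in which $\bar{u} u_x - v \bar{v}_x = n_x + iJ$. This gives $\rho \sigma = n X_x - X n_x + Y J$.
The sum of the right-hand sides is therefore $(nX)_x$, and $R$ is conserved.

\section{Standard results used in the proof}

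The first statement collects the inequalities of Poincar\'e, Wirtinger, and Hardy, in that order. The first two follow from the
sine series and the Fourier series of $f$. The third is Hardy's inequality applied on each half of the interval.

\begin{theoremA}[{\cite[Chapters VII and IX]{HLP}}]
Let $I = (-\gamma,\gamma)$, let $f \in H^1_0(I,\C)$, and let $f_0$ be the mean of $f$ over $I$. Then
$$
\| f \|_I \leq \frac{2\gamma}{\pi} \| \dot{f} \|_I, \qquad
\| f - f_0 \|_I \leq \frac{\gamma}{\pi} \| \dot{f} \|_I, \qquad
\left\| \frac{f}{\gamma - |s|} \right\|_I \leq 2 \| \dot{f} \|_I.
$$
\end{theoremA}

The second statement is the local theory of semilinear evolution equations. It applies because the linear part of (\ref{MTM})
generates a unitary group on $H^1$, with domain $H^2$, and the nonlinearity is a continuous polynomial map of $H^1$ into itself.

\begin{theoremB}[{\cite[Section 6.1]{Pazy}}]
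For each $\psi_0 \in H^1$, system (\ref{MTM}) has a unique maximal solution $\psi \in C((T_-,T_+),H^1)$ with $\psi(0) = \psi_0$.
An endpoint $T_{\pm}$ is finite only if $\| \psi(t) \|_{H^1}$ is unbounded near it. On compact subintervals, the solution depends
continuously on $\psi_0 \in H^1$. If $\psi_0 \in H^2$, then $\psi \in C((T_-,T_+),H^2) \cap C^1((T_-,T_+),H^1)$.
\end{theoremB}

\end{document}
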